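\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sbb}{{\mathbf S}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\Ib}{{\mathbf I}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ec}{{\mathcal E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite rank Toeplitz operators in the Herglotz space]
{A short proof of the finite rank theorem for Toeplitz operators in the
Herglotz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rozenblum and
Vasilevski that a Toeplitz operator in the Herglotz space in $\R^d$, $d>2$,
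with a nonzero integrable compactly supported symbol has infinite rank. The
proof applies the identity theorem and the Riemann--Lebesgue lemma to one
determinant, and it covers exponentially decaying symbols as well. By a
separate argument we also settle the case $d=2$, which those authors left open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the finite rank problem for Toeplitz operators in the space
$\Hc$ of Herglotz solutions of the Helmholtz equation $\Delta u+u=0$ in $\R^d$.

The problem asks which symbols produce operators of finite rank. For the Bergman
space of analytic functions, D.~Luecking \cite{Lue} showed that a compactly
supported measure does so only if it consists of finitely many point masses. His
theorem was carried over to distributions, to several variables and to harmonic
functions in \cite{AlexRoz}, and to solutions of the Helmholtz equation in a
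bounded domain in \cite{Roz}. A different proof for the Fock space, by means of
Wronskians, was found by A.~Borichev and G.~Rozenblum \cite{BorRoz}.

For the space $\Hc$ the problem was studied by G.~Rozenblum and N.~Vasilevski.
They proved \cite[Theorem 6.3]{RozVas} that if $d>2$, the symbol $a$ is
integrable and compactly supported, and the operator has finite rank, then
$a=0$. Their proof has three ingredients. Agmon's representation theorems
\cite{Agmon} allow one to approximate certain growing solutions by Herglotz
ones. The finite rank theorem for harmonic functions, itself derived from
Luecking's theorem, is then applied in dimension $d-1$. Finally, the symbol is
recovered from its integrals over lines. The method of \cite{BorRoz} can replace
Luecking's argument in this chain, but it leaves the other links in place.

The proof given here needs none of the three ingredients. We test the operator
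on plane waves whose wave vectors lie on a circle of latitude of the unit
sphere. This produces a determinant which vanishes when the radius of the circle
is at most $1$, and hence, by analyticity, for all radii. As the radius tends to
infinity, the matrix tends to a diagonal one, with values of $\widehat a$ on the
diagonal.

Two features of this argument have precedents. The analyticity of $\widehat a$
is used for operators of rank zero in \cite[Proposition 5.3]{RozVas}. Sending
two wave vectors to infinity on the complexified sphere, with their difference
fixed, is a classical device in inverse problems, see \cite{Fad}, \cite{SU}. We
do this for several pairs at once, so that different pairs decouple in the
limit. We mention also the recent preprint \cite{Random}, where differences and
linearizations of Neumann-to-Dirichlet maps are shown to be either zero or of
infinite rank; it is not used here.

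Section \ref{Sect.space} fixes the notation. Section \ref{Sect.FR} contains the
theorem of Rozenblum and Vasilevski and its complete proof. Section
\ref{Sect.plane} is a supplement, not needed for that proof, in which we remove
the restriction $d>2$.

\section{The Herglotz space and Toeplitz operators}\label{Sect.space}

Let $\Sbb$ be the unit sphere in $\R^d$, $d\ge2$, with surface measure $dS$. The
space $\Hc$ consists of the functions
\begin{equation}\label{Herglotz}
 u(x)=(\Ib\phi)(x)=c_d\int_{\Sbb}\phi(\xi)e^{ix\xi}\,dS(\xi),
 \qquad \phi\in L_2(\Sbb),
\end{equation}
with the norm $\|u\|=\|\phi\|_{L_2(\Sbb)}$. The value of the constant $c_d>0$
plays no role. Since $\sup|u|\le C\|u\|$, every symbol $a\in L_1(\R^d)$ defines
a bounded sesquilinear form $\Fb_a$, and thus a bounded \emph{Toeplitz operator}
$\Tb_a$ in $\Hc$:
\begin{equation}\label{Form}
 \langle\Tb_au,v\rangle=\Fb_a(u,v)=\int_{\R^d}a(x)u(x)\overline{v(x)}\,dx .
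\end{equation}
Taking for $v$ the reproducing kernel of $\Hc$, one recovers the definition used
in \cite{RozVas}. Symbols are complex-valued, and we normalize the Fourier
transform by $\widehat a(\xi)=\int a(x)e^{-ix\xi}dx$.

\section{The finite rank property}\label{Sect.FR}

The Fourier transform of a compactly supported integrable function is entire.
Therefore the following statement contains \cite[Theorem 6.3]{RozVas}.

\begin{theorem}\label{ThMain}
Let $d>2$, and let $a\in L_1(\R^d)$ have compact support or, more generally, a
Fourier transform that is real-analytic on $\R^d$. If $\Tb_a$ has finite rank,
then $a=0$ almost everywhere.
\end{theorem}

\begin{remark}
The theorem applies, in particular, if $e^{\delta|x|}a\in L_1(\R^d)$ for some
$\delta>0$. Analyticity cannot be replaced by smoothness: every Schwartz
function whose Fourier transform vanishes for $|\xi|\le2$ generates the zero
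operator, see \cite[Section 5.2]{RozVas}.
\end{remark}

We first check that plane waves may be used as test functions.

\begin{lemma}\label{LemDet}
Let $d\ge2$, $a\in L_1(\R^d)$ and $\rank\Tb_a\le N$. Then for all
$\xi_0,\dots,\xi_N,\eta_0,\dots,\eta_N\in\Sbb$,
\begin{equation}\label{Det}
 \det\big[\widehat a(\eta_j-\xi_k)\big]_{j,k=0}^N=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\Sbb$, let $u_{\xi,\varepsilon}(x)$ be the mean value of
$e^{ix\theta}$ over the cap $\{\theta\in\Sbb:|\theta-\xi|<\varepsilon\}$. Then
$u_{\xi,\varepsilon}\in\Hc$, $|u_{\xi,\varepsilon}|\le1$, and
$u_{\xi,\varepsilon}(x)\to e^{ix\xi}$ as $\varepsilon\to0$. The $N+1$ vectors
$\Tb_au_{\xi_k,\varepsilon}$ are linearly dependent, so
$\det[\Fb_a(u_{\xi_k,\varepsilon},u_{\eta_j,\varepsilon})]=0$. By dominated
convergence, the entries tend to $\widehat a(\eta_j-\xi_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
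Suppose that $\rank\Tb_a\le N$ and $a\ne0$. Then $\widehat a(\zeta)\neq0$ for
some $\zeta\ne0$. Take a two-dimensional subspace of $\R^d$ containing $\zeta$,
identify it isometrically with $\C$, and let $\nu$ be a unit vector orthogonal
to it. Write $\zeta=2is\omega_0$ with $s>0$, $|\omega_0|=1$. By the continuity
of $\widehat a$, we can complete $\omega_0$ to a set of distinct unimodular
numbers $\omega_0,\dots,\omega_N$ such that $\widehat a(2is\omega_j)\ne0$ for
all $j$. Put
\begin{equation}\label{D}
 D(\lambda)=\det\big[\widehat a(\lambda\omega_j-\bar\lambda\omega_k)
 \big]_{j,k=0}^N,\qquad\lambda\in\C .
\end{equation}

If $|\lambda|\le1$, the points
\[
 \eta_j=\lambda\omega_j+\sqrt{1-|\lambda|^2}\,\nu,\qquad
 \xi_k=\bar\lambda\omega_k+\sqrt{1-|\lambda|^2}\,\nu
\]
lie on $\Sbb$, so $D(\lambda)=0$ by Lemma \ref{LemDet}. But $D$ is real-analytic
on $\C=\R^2$, because the arguments of $\widehat a$ in \eqref{D} are real-linear
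in $\lambda$. Hence $D\equiv0$.

Now set $\lambda=t+is$ and let $t\to+\infty$. We have
\[
 \lambda\omega_j-\bar\lambda\omega_k
 =t(\omega_j-\omega_k)+is(\omega_j+\omega_k).
\]
Thus the diagonal entries in \eqref{D} equal $\widehat a(2is\omega_j)$ for all
$t$, while the other entries tend to zero by the Riemann--Lebesgue lemma.
Therefore
\[
 0=\lim_{t\to+\infty}D(t+is)=\prod_{j=0}^N\widehat a(2is\omega_j)\ne0,
\]
a contradiction.
\end{proof}

The condition $d>2$ was used only for the existence of $\nu$, that is, to place
circles of different radii on $\Sbb$.

\section{The two-dimensional case}\label{Sect.plane}

The case $d=2$ is left open in \cite[Remark 6.4]{RozVas}. We treat it by another
method, which applies to any compactly supported distribution $a\in\Ec'(\R^2)$.
For such a symbol, \eqref{Form} is understood as $\Fb_a(u,v)=(a,u\bar v)$. This
form is bounded, since \eqref{Herglotz} gives $\sup|D^\alpha u|\le C\|u\|$ for
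every $\alpha$. Lemma \ref{LemDet} remains valid, since
$u_{\xi,\varepsilon}\to e^{ix\xi}$ locally uniformly with all derivatives.

\begin{theorem}\label{ThPlane}
Let $a\in\Ec'(\R^2)$ and $\rank\Tb_a\le N$. Then $\supp a$ consists of at most
$N$ points. In particular, if $a$ is an integrable function, then $a=0$ almost
everywhere.
\end{theorem}

We will show that $a$ solves a differential equation which is elliptic outside a
finite set. We then use the classical theorem that every distributional solution
of $Lu=0$, where $L$ is an elliptic operator with real-analytic coefficients in
an open set, is real-analytic in that set \cite[Theorem 8.6.1]{Horm}.

Set $z=(x_1+ix_2)/2$, $\partial=\partial/\partial z$,
$\bar\partial=\partial/\partial\bar z$, so that $\partial\bar\partial=\Delta$.
For $w,\tau\in\C^*=\C\setminus\{0\}$, put
\[
 E_w(x)=\exp(wz-\bar z/w),\qquad K(w,\tau)=(a,E_wE_\tau).
\]
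The function $K$ is holomorphic in $\C^*\times\C^*$. As $w$ runs over the unit
circle, $E_w$ runs over the plane waves $e^{ix\xi}$, $\xi\in\Sbb$. This
parametrization is standard in inverse scattering at fixed energy, see
\cite{Grin}. The idea of the next lemma, to apply Liouville's theorem to a
product of Wronskians, is taken from \cite{BorRoz}. There the product is forced
to vanish; here it is a Laurent polynomial.

\begin{lemma}\label{LemODE}
Under the conditions of Theorem \ref{ThPlane}, there exist polynomials
$P_0,\dots,P_N$, not all zero, such that
\begin{equation}\label{ODE}
 \sum_{j=0}^NP_j(w)\,\partial_w^jK(w,\tau)=0,\qquad w,\tau\in\C^*.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K\not\equiv0$. By Lemma \ref{LemDet}, the determinant
$\det[K(w_j,\tau_k)]_{j,k=0}^N$ vanishes when all variables are unimodular. By
the identity theorem, applied to one variable at a time, it vanishes
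identically. So the functions $K(\cdot,\tau)$ span a space of dimension $n$,
$1\le n\le N$. Choosing a basis $f_1,\dots,f_n$ of this space, we write
\[
 K(w,\tau)=\sum_{l=1}^nf_l(w)g_l(\tau).
\]
The $g_l$ are linear combinations of functions $K(w,\cdot)$, so they are
holomorphic in $\C^*$. They are linearly independent, since otherwise the
dimension would be less than $n$.

Let $V$ be the Wronskian of $g_1,\dots,g_n$. For $0\le j\le n$, let $W_j$ be the
determinant of the matrix $[f_l^{(r)}]$, $0\le r\le n$, $1\le l\le n$, with the
row $r=j$ deleted. The Wronskians $V$ and $W_n$ of linearly independent
holomorphic functions do not vanish identically. Expanding a determinant with
two equal columns gives $\sum_j(-1)^jW_jf_l^{(j)}=0$ for each $l$, and hence
\begin{equation}\label{ODE0}
 \sum_{j=0}^n(-1)^jW_j(w)\,\partial_w^jK(w,\tau)=0 .
\end{equation}
Moreover, by the product rule for determinants,
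\begin{equation}\label{WV}
 W_j(w)V(\tau)=\det\big[\partial_w^r\partial_\tau^sK(w,\tau)\big],
 \qquad 0\le r\le n,\ r\ne j,\quad 0\le s<n .
\end{equation}

Differentiation in $w,\tau$ multiplies $E_wE_\tau$ by a polynomial in
$z,\bar z,1/w,1/\tau$. For $\tau=1/\bar w$ we have
$E_wE_\tau=\exp(pz-\bar p\bar z)$ with $p=w+1/\bar w$, which is a plane wave
with a real wave vector of length $|p|$. Since $a$ has compact support and
finite order, it follows that for $\tau=1/\bar w$ the determinant \eqref{WV} is
bounded by $C(|w|+|w|^{-1})^M$ with some integer $M$. The function
\[
 R_j(w)=W_j(w)\overline{V(1/\bar w)}
\]
has the same modulus and is holomorphic in $\C^*$. By the Cauchy estimates,
$w^MR_j(w)$ is a polynomial, and $R_n\not\equiv0$. Multiplying \eqref{ODE0} by
$w^M\overline{V(1/\bar w)}$, we obtain \eqref{ODE} with $P_j=(-1)^jw^MR_j$ for
$j\le n$ and $P_j=0$ for $j>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThPlane}]
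Since $\partial_wE_w=(z+\bar z/w^2)E_w$, induction shows that
$\partial_w^jE_w$ equals $E_w$ times the sum of $z^j$ and a combination of
$w^{-1},\dots,w^{-2j}$ with coefficients polynomial in $z,\bar z$. Let
$\mu=\max_j\deg P_j$ and $m=\mu+2N+1$. Then
\[
 w^{2N+1}\sum_{j=0}^NP_j(w)\,\partial_w^jE_w
 =E_w\sum_{k=1}^mw^kQ_k(z,\bar z)
\]
with polynomials $Q_k$. Here $Q_m=\sum_jb_jz^j$, where $b_j$ is the coefficient
of $w^\mu$ in $P_j$. Thus $Q_m$ is a nonzero polynomial in $z$ alone, of degree
at most $N$. Equation \eqref{ODE} becomes $\sum_kw^k(Q_ka,E_wE_\tau)=0$. Adding
the same identity with $w$ and $\tau$ interchanged, we get
\begin{equation}\label{Sym}
 \sum_{k=1}^m(w^k+\tau^k)\,(Q_ka,E_wE_\tau)=0 .
\end{equation}

Given $p\in\C^*$, let $w,\tau$ be the roots of $X^2-pX+p/\bar p$. Then
$w+\tau=p$ and $1/w+1/\tau=\bar p$, so $E_wE_\tau$ is the plane wave
$\chi_p=\exp(pz-\bar p\bar z)$. Expressing the power sums through $w+\tau$ and
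$w\tau=p/\bar p$, we find, with constants $c_{kl}$,
\[
 \bar p^{\,m}(w^k+\tau^k)
 =p^k\bar p^{\,m}+\sum_{1\le l\le k/2}c_{kl}\,p^{k-l}\bar p^{\,m-l}
 =:S_k(p,\bar p).
\]
In the polynomials $S_1,\dots,S_m$, all terms have degree less than $2m$, except
for the term $p^m\bar p^{\,m}$ of $S_m$. For any $h\in\Ec'(\R^2)$ we have
$p\,(h,\chi_p)=-(\partial h,\chi_p)$ and
$\bar p\,(h,\chi_p)=(\bar\partial h,\chi_p)$. So \eqref{Sym}, multiplied by
$\bar p^{\,m}$, states that the Fourier transform of
\[
 La:=\sum_{k=1}^mS_k(-\partial,\bar\partial)(Q_ka)
\]
vanishes outside the origin. This transform is continuous, and therefore $La=0$.

The operator $L$ has polynomial coefficients, and its principal part is
$(-1)^mQ_m(z)\Delta^m$. Thus $L$ is elliptic outside the zero set $Z$ of $Q_m$,
which has at most $N$ points. Consequently $a$ is real-analytic in the connected
open set $\R^2\setminus Z$. It vanishes for large $|x|$, so $\supp a\subset Z$.
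\end{proof}

\end{document}
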